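\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\di}{\Diamond}
\newcommand*{\bo}{\square}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\ML}{\mathrm{ML}}
\newcommand*{\FO}{\mathrm{FO}}
\newcommand*{\Lmu}{\mathrm{L}_\mu}
\newcommand*{\ST}{\mathrm{ST}}
\newcommand*{\tower}{\mathrm{twr}}
\newcommand*{\s}{\mathrm{s}}
\newcommand*{\ml}{\mathrm{ml}}
\newcommand*{\qr}{\mathrm{qr}}
\newcommand*{\ordo}{\mathcal{O}}
\renewcommand*{\phi}{\varphi}
\renewcommand*{\theta}{\vartheta}

\title{The Height of the Succinctness Gap between\\
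First-order Logic and Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hella and Vilander proved that bisimulation invariant first-order logic is
nonelementarily more succinct than basic modal logic. We determine the height of
this gap up to an additive constant. In the worst case, the shortest modal
equivalent of an invariant first-order formula with $n$ quantifiers and binary
connectives has size $\tower(n/4\pm\ordo(1))$, where $\tower$ is the exponential
tower. Over a fixed vocabulary, the height is $q/2\pm\ordo(1)$ for formulas with
$q$ quantifiers and $q\pm\ordo(1)$ for formulas of quantifier rank $q$. The upper
bounds come from a composition method in which two quantifiers cost only one
exponential. The lower bounds hold even against the modal $\mu$-calculus and use
three variables, which is the least possible number.
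\end{abstract}

\section{Introduction}

A theorem stating that two logics have the same expressive power leaves open how
much longer a formula becomes when it is translated from one to the other. For
modal logic, the basic theorem of this kind is due to van Benthem
\cite{benthem}: the bisimulation invariant formulas of first-order logic $\FO$
define the same properties as the formulas of basic modal logic $\ML$. This paper
is about the cost of the translation from $\FO$ to $\ML$.

For nesting depth the cost is known exactly. Otto \cite{otto} showed that
quantifier rank $r$ translates into modal depth $2^r-1$, and that this is optimal.
For formula size, Hella and Vilander \cite{hv16} used a formula size game to show
that certain invariant $\FO$-formulas of size $\ordo(2^n)$ have no modal
equivalents of size less than $\tower(n-1)$. In the journal version \cite{hv19}
they made the first-order formulas linear in $n$, and extended the lower bound to
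DAG-size and to the modal $\mu$-calculus $\Lmu$. They also expressed the same
properties by formulas of size $\ordo(2^n)$ in two-dimensional modal logic
$\ML^2$. Thus the gap at first-order size $n$ is at least $\tower(\Omega(n))$.
We are not aware of a matching upper bound in the literature. Listing all modal
types of the depth given by Otto's theorem yields only a tower of height
exponential in $n$.

In the present paper we find the height of the tower. As in \cite{hv16}, the size
of a formula is the number of its binary connectives and quantifiers or modal
operators. Let $g(n)$ be the least number such that every bisimulation invariant
$\FO$-formula of size at most $n$ has an $\ML$-equivalent of size at most $g(n)$.
We prove that for all $n\ge 48$,
\[
\tower(\lfloor n/4\rfloor-12)\;\le\; g(n)\;\le\;\tower(\lfloor n/4\rfloor+18).
\]
The upper bound allows any number of proposition symbols, and the lower bound
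needs none. We have not tried to optimize the two additive constants. For a fixed
set of proposition symbols we obtain equally precise answers for three other
restrictions on the first-order formula (Theorem~\ref{main}). Up to additive
constants, the height is $q/2$ for $q$ quantifiers, $q$ for quantifier rank $q$,
and $\min\{q,(q+\log^*n)/2\}$ for quantifier rank $q$ together with size
$n\ge 3q$. For $\ML^2$-formulas of size $n$ the height is $n/2$, whereas the
formulas of \cite{hv19} give height logarithmic in $n$.

The main work lies in the upper bound. We estimate how much a formula needs to
know about a subtree in order to be evaluated in the whole tree. The usual count
of types pays one exponential for each quantifier. We count two things at once:
the ways in which a piece of a tree can behave, and the questions that the rest
of the model can put to it. We show that two quantifiers increase these numbers
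by only one exponential. The counts do not depend on the number of free
variables, and this is what keeps the error in the height bounded. A second
factor of two appears because, roughly, every useful quantifier needs an atomic
formula of its own.

For the lower bound we follow \cite{hv16} in using the cumulative hierarchy, a
property saying that all successors are alike, and a coloring argument. The
difference is that we work on antichains, where equality of sets can be tested by
a single inclusion. Each level of the hierarchy then costs two quantifiers and
two connectives.

Towers have a long history in first-order logic, going back to Stockmeyer
\cite{stockmeyer}. Short formulas that compare codes of very large numbers are
used by Frick and Grohe \cite{frickgrohe}, and by Dawar, Grohe, Kreutzer and
Schweikardt \cite{dgks}, who derive nonelementary lower bounds for
Feferman--Vaught decompositions, among others. Sankaran \cite{sankaran} bounds
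such decompositions by towers whose height is governed by quantifier alternation.
Pikhurko, Spencer and Verbitsky \cite{psv} relate quantifier rank to the tower
function on graphs and trees; our result on rank alone is a type count in the
same spirit. The number of quantifiers is studied as a complexity measure in
\cite{flrv}. Replacing a part of a graph by an equivalent part with the same
boundary is a standard technique \cite{courcelle}, and our treatment of two
quantifiers is modelled on rectangle covers in communication complexity
\cite{kn}.

\section{Preliminaries}

This section collects our conventions on logics, sizes and trees. Background on
modal logic and bisimulations can be found in \cite{blackburn}.

\subsection*{Modal logic and first-order logic}

Throughout, $\Phi$ is a finite set of proposition symbols and $p=|\Phi|$. A
\emph{model} is a Kripke model for $\Phi$ with one accessibility relation $R$.
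The \emph{label} of a point is the set of symbols true at it. Formulas of $\ML$
are built from $\top$, $\bot$, proposition symbols and their negations by
$\land,\lor,\di,\bo$. For $\theta\in\ML$ we write $\neg\theta$ for the negation
normal form of the negation of $\theta$.

Formulas of $\FO$ use $R$, equality, a unary predicate for each symbol in $\Phi$,
the atoms $\top,\bot$, the connectives $\neg,\land,\lor$ and both quantifiers. We
read $\alpha\to\beta$ as $\neg\alpha\lor\beta$, and $\alpha\leftrightarrow\beta$
as $(\alpha\land\beta)\lor(\neg\alpha\land\neg\beta)$. Quantifier rank is denoted
by $\qr$, and $\ST_x(\theta)$ is the standard two-variable translation of
$\theta\in\ML$ with free variable $x$. A formula $\phi(x)\in\FO$ is
\emph{invariant} if it has the same truth value in any two bisimilar pointed
models. We use the following quantitative form of van Benthem's theorem.

\begin{theorem}[Otto \cite{otto}]\label{otto}
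Every invariant formula $\phi(x)\in\FO$ of quantifier rank $r$ is equivalent to
an $\ML$-formula of modal depth at most $2^r-1$.
\end{theorem}

\subsection*{Formula size}

\begin{definition}
The \emph{size} $\s(\phi)$ of a formula is the number of occurrences of binary
connectives, quantifiers and modal operators in it. For invariant
$\phi(x)\in\FO$, let $\ml(\phi)$ be the least size of an equivalent
$\ML$-formula.
\end{definition}

An $\FO$-formula with $q$ quantifiers and $a$ occurrences of atoms thus has size
$q+a-1$. Conversion to prenex form changes neither $q$ nor $a$.

Let $\exp_0(t)=t$ and $\exp_{h+1}(t)=2^{\exp_h(t)}$, and put
$\tower(h)=\exp_h(1)$. Note that $\exp_h(t)\ge 2^ht$ for positive integers $t$.
Logarithms are binary, and $\log^*n$ is the least $h$ with $\tower(h)\ge n$.
Taking a fixed power at every level of a tower affects only its top:

\begin{lemma}\label{arith}
If $a\ge1$, $N_0\ge2$ and $N_{i+1}=2^{N_i^a}$ for all $i$, then
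$N_i\le\exp_i(2aN_0^a)$.
\end{lemma}
\begin{proof}
Put $u_i=2aN_i^a$. Then $N_i\le u_i$ and $2a\le u_i/2$, so
$u_{i+1}=2a\cdot2^{u_i/2}\le2^{u_i}$.
\end{proof}

We also measure how many quantified formulas are combined at each level of a
formula.

\begin{definition}
For $\Delta\subseteq\FO$ and $k\in\{1,2,\dots,\infty\}$, let $B_k(\Delta)$ be the
set of finite Boolean combinations of at most $k$ distinct formulas of the form
$\exists z\psi$, where $\psi\in\Delta$ and $z$ is any variable. Let $\FO_{0,k}$ be
the set of all quantifier-free formulas, and let $\FO_{r+1,k}=B_k(\FO_{r,k})$.
\end{definition}

Membership in these sets is understood up to logical equivalence. They are closed
under negation and put no bound on the number of free variables. By prenexing, a
formula with $q$ quantifiers is in $\FO_{q,1}$. A formula of rank at most $q$ is
in $\FO_{q,\infty}$, and if its size is at most $n$, then it is in $\FO_{q,n+1}$.
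For the last two facts, regard an atom as a vacuously quantified formula where
necessary.

\subsection*{Trees}

A \emph{tree} is a finite model that is a rooted tree with edges directed away
from the root. Formulas are evaluated at the root. For a pointed model $(\M,w)$,
let $T_0(\M,w)$ be a single point with the label of $w$. Let $T_{i+1}(\M,w)$ have
a root with the label of $w$, and one immediate subtree for each isomorphism type
among the trees $T_i(\M,v)$ with $wRv$. Then $T_i(\M,w)$ is finite and agrees
with $(\M,w)$ on all $\ML$-formulas of depth at most $i$.

The \emph{universal forest} $\U$ is the disjoint union of countably infinitely
many copies of each tree. Adding finitely many trees to $\U$ gives a model
isomorphic to $\U$.

\section{Pieces, environments and tests}

In this section we bound the number of ways in which an acyclic part of a model
can influence the truth of a formula. Bisimulations play no role here.

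\begin{definition}
A \emph{piece} is a countable directed graph $P$, obtained by orienting the edges
of an undirected forest, together with an ordered pair of distinct nonadjacent
vertices called \emph{ports}. The other vertices form the \emph{interior} of $P$
and are labelled by subsets of $\Phi$. An \emph{$m$-marked piece} is a pair
$(P,\bar v)$, where $\bar v$ is an $m$-tuple of interior points.

An \emph{environment} is an arbitrary model $E$ together with an ordered pair of
distinct points and an assignment of points of $E$ to all variables. The model
$E[P]$ is obtained from the disjoint union of $E$ and $P$ by identifying the
ports with the two chosen points. It carries the assignment of $E$.
\end{definition}

We write $E[P]\vDash\psi[\bar v/\bar x]$ if $\psi$ holds when the assignment is
changed to send $\bar x$ to $\bar v$. If a variable is repeated in $\bar x$, its
last value counts. The class of marked pieces \emph{defined by} $E$, $\psi$ and
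$\bar x$ is
\[
\{(P,\bar v)\mid E[P]\vDash\psi[\bar v/\bar x]\}.
\]

\begin{definition}
Let $\Delta\subseteq\FO$.
\begin{enumerate}[(a)]
\item We write $P\equiv_\Delta P'$ if
$E[P]\vDash\psi\Leftrightarrow E[P']\vDash\psi$ for all environments $E$ and all
$\psi\in\Delta$. The number of classes of $\equiv_\Delta$ is $\kappa(\Delta)$.
\item A \emph{$\Delta$-test} is a class of $1$-marked pieces defined by some
environment, some $\psi\in\Delta$ and some variable. The number of $\Delta$-tests
is $\tau(\Delta)$.
\end{enumerate}
\end{definition}

Both $\kappa$ and $\tau$ are monotone in $\Delta$. A quantifier can place a
variable in the interior of a piece. To return to the situation of (a), we cut
the piece into smaller ones. The next lemma is the familiar closure under least
common ancestors; see, e.g., \cite{flms}.

\begin{lemma}\label{lca}
For every $m$-marked piece $(P,\bar v)$ there is a set $S$ of at most $2(m+2)$
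vertices, including the ports and $\bar v$, such that each connected component of
$P-S$ has at most two neighbors in $S$.
\end{lemma}
\begin{proof}
Choose a root in each component of the underlying undirected forest. Take the
ports and the marks, and add the least common ancestor of any two of them that
lie in the same component. The resulting set $S$ is closed under least common
ancestors and has at most $2(m+2)$ elements. A neighbor of a component $C$ of
$P-S$ is either the parent of the top vertex of $C$ or a child of a vertex of
$C$. Two distinct neighbors of the second kind would have their least common
ancestor in $C$, contradicting the closure of $S$.
\end{proof}

For each marked piece we fix such a set and an enumeration $s_1,\dots,s_{|S|}$ of
it that begins with the two ports. We also allot each component of $P-S$ to one
pair $e=(i,j)$, $i<j$, such that its neighbors are among $s_i,s_j$. The
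components allotted to $e$, with their edges to and from $s_i$ and $s_j$, form a
piece $P_e$ with ports $s_i,s_j$. Its interior may be empty.

\begin{definition}
The \emph{$\Delta$-profile} of $(P,\bar v)$ consists of the number $|S|$, the
labels of $s_3,\dots,s_{|S|}$, the set of pairs $(i,j)$ with an edge from $s_i$
to $s_j$, the positions of the marks in the enumeration, and the
$\equiv_\Delta$-class of each $P_e$.
\end{definition}

When two marked pieces have the same profile, we identify their sets $S$ by means
of the enumerations.

\begin{lemma}\label{profile}
Let $N\ge\max\{\kappa(\Delta),2^{p+2}\}$.
\begin{enumerate}[(i)]
\item There are at most $N^{8(m+2)^2}$ $\Delta$-profiles of $m$-marked pieces.
\item If $(P,\bar v)$ and $(P',\bar v')$ have the same $\Delta$-profile, then for
every environment $E$, the models $E[P]$ and $E[P']$ satisfy the same formulas of
$\Delta$ under every assignment into $E\cup S$.
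\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $d=2(m+2)$. There are at most $d^{m+1}\le2^{d^2}$ choices for $|S|$ and
the positions of the marks, $2^{pd}$ for the labels, $2^{d^2}$ for the edges and
$N^{d^2}$ for the classes. The product is at most $N^{2d^2}$.

(ii) Replace the pieces $P_e$ by the pieces $P'_e$ one at a time. At each step,
the part of the model outside the interior of the replaced piece contains the
values of all variables, so it is an environment. As $P_e\equiv_\Delta P'_e$, no
formula of $\Delta$ changes its truth value.
\end{proof}

This gives the expected bound of one exponential for one quantifier.

\begin{lemma}\label{one}
If $N\ge\max\{\kappa(\Delta),2^{p+2}\}$, then $\tau(\Delta)$ and
$\kappa(B_\infty(\Delta))$ are at most $2^{N^{73}}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{profile}, there are at most $N^{72}$ profiles of $1$-marked pieces,
and membership in a $\Delta$-test depends only on the profile. This bounds
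$\tau(\Delta)$.

Now fix $E$ and $\psi\in\Delta$. Whether $\exists z\psi$ has a witness in $E[P]$
that lies in $E$ depends only on the $\equiv_\Delta$-class of $P$. Whether it has
one in the interior of $P$ depends only on the set of profiles of the marked
pieces $(P,v)$. Hence
$\kappa(B_\infty(\Delta))\le N\cdot2^{N^{72}}\le2^{N^{73}}$.
\end{proof}

The next lemma is the key to our upper bounds. If the number of tests is small as
well, then one exponential suffices for two quantifiers.

\begin{lemma}\label{two}
Let $k$ be finite, let $N\ge\max\{\kappa(\Delta),\tau(\Delta),2^{p+2}\}$, and put
$\Delta''=B_k(B_k(\Delta))$. Then $\kappa(\Delta'')$ and $\tau(\Delta'')$ are at
most $2^{N^{159k}}$.
\end{lemma}
\begin{proof}
Let $m\le2$, so that $|S|\le8$ and there are at most $28$ pairs $e$. An
\emph{$m$-cell} is specified by
\begin{itemize}
\item a $\Delta$-profile $\pi$ of $m$-marked pieces,
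\item a $\Delta$-test $t_{l,e}$ for each $l\in\{1,\dots,k\}$ and each pair $e$ of
$\pi$, and
\item a set $L\subseteq\{1,\dots,k\}$.
\end{itemize}
It consists of the $m$-marked pieces $(P,\bar v)$ of profile $\pi$ such that
\begin{equation}\label{cell}
L=\{l\mid (P_e,u)\in t_{l,e}\text{ for some pair $e$ and some interior point
$u$ of }P_e\}.
\end{equation}
The number of $m$-cells is at most
$N^{128}\cdot N^{28k}\cdot2^k\le Q$, where $Q:=N^{157k}$.

\medskip\noindent
\emph{Claim.} Every class of $m$-marked pieces defined by an environment $E$, a
formula $\chi\in B_k(\Delta)$ and variables $\bar x$ is a union of $m$-cells.
\medskip

Let $\chi$ be a Boolean combination of
$\exists z_1\psi_1,\dots,\exists z_k\psi_k$ with $\psi_l\in\Delta$, and let
$(P,\bar v)$ belong to the class. Let $E_e$ be the environment obtained from
$E[P]$ by deleting the interior of $P_e$, choosing the ports of $P_e$ as its two
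points, and sending $\bar x$ to $\bar v$. Let $t_{l,e}$ be the test defined by
$E_e$, $\psi_l$ and $z_l$. Let $\pi$ be the profile of $(P,\bar v)$, and define
$L$ by \eqref{cell}. These data specify a cell containing $(P,\bar v)$.

Let $(P',\bar v')$ be any member of this cell. We evaluate $\exists z_l\psi_l$ in
$E[P']$ with $\bar x$ sent to $\bar v'$. By Lemma~\ref{profile}(ii), a point of
$E\cup S$ is a witness in $E[P']$ if and only if it is one in $E[P]$. Next let
$u$ be an interior point of $P'_e$, and send $z_l$ to $u$. For $f\ne e$ no
variable has its value in the interior of $P'_f$. We can therefore replace these
pieces $P'_f$ by $P_f$, one at a time, without changing the truth value of
$\psi_l$. The resulting model is $E_e[P'_e]$. So $u$ is a witness if and only if
$(P'_e,u)\in t_{l,e}$. By \eqref{cell}, there is thus a witness outside $E\cup S$
if and only if $l\in L$.

Consequently each formula $\exists z_l\psi_l$, and hence $\chi$, has the same
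truth value for all members of the cell. The cell is therefore contained in the
class, and the claim follows.

\medskip
Now let $m\le1$, and consider the class of $m$-marked pieces defined by $E$,
$\exists y\chi$ and $\bar x$, where $\chi\in B_k(\Delta)$. For each point $u$ of
$E$, the marked pieces for which $u$ is a witness form a union of $m$-cells. This
is the claim for the environment in which $y$ is reassigned to $u$. The marked
pieces with an interior witness are obtained by forgetting the last mark in the
class defined by $E$, $\chi$ and $\bar xy$. By the claim, they form a union of
projections of $(m+1)$-cells. So the whole class is a union of members of one
fixed family, consisting of the $m$-cells and the projections of the
$(m+1)$-cells. This family has at most $2Q$ members and does not depend on $E$,
$\chi$ or the variables.

For $m=0$ we conclude that two pieces lying in the same members of the family
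agree on all formulas $\exists y\chi$ in all environments. Thus
$\kappa(\Delta'')\le2^{2Q}$. For $m=1$ we conclude that the formulas
$\exists y\chi$ define at most $2^{2Q}$ tests. Every $\Delta''$-test is a Boolean
combination of $k$ of these, so $\tau(\Delta'')\le2^{2^k+2kQ}$. Finally,
$2^k+2kQ\le N^k+N^{158k}\le N^{159k}$.
\end{proof}

We now iterate. We apply Lemma~\ref{one} until the bounds are much larger than
$k$, and Lemma~\ref{two} from then on.

\begin{theorem}\label{count}
Let $q,j\ge0$ and $t\ge p+2$ be integers.
\begin{enumerate}[(i)]
\item $\kappa(\FO_{q,\infty})\le\exp_{q+4}(t)$ and
$\tau(\FO_{q,\infty})\le\exp_{q+5}(t)$.
\item If $k\le\exp_j(t)$, then
$\kappa(\FO_{q,k})\le\exp_{\lceil(q+j)/2\rceil+7}(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Since $E$ is an induced submodel of $E[P]$, we have
$\kappa(\FO_{0,\infty})=1$. Let $N_0=2^t$ and $N_{i+1}=2^{N_i^{73}}$. By
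Lemma~\ref{one} and induction, $\kappa(\FO_{q,\infty})\le N_q$ and
$\tau(\FO_{q,\infty})\le N_{q+1}$. Now use Lemma~\ref{arith} and
$146\cdot2^{73t}\le2^{77t}\le\exp_4(t)$.

(ii) If $j>q$, the bound follows from (i). Otherwise let $i\in\{j,j+1\}$ have the
same parity as $q$; then $i\le q$. Put $a=159k$, $N_0=\exp_{i+5}(t)$ and
$N_{l+1}=2^{N_l^a}$. By (i) and Lemma~\ref{two}, both $\kappa(\FO_{i+2l,k})$ and
$\tau(\FO_{i+2l,k})$ are at most $N_l$ for every $l$. Since $a\le N_0$, we have
$2aN_0^a\le2N_0^{N_0+1}\le\exp_2(N_0)$. Lemma~\ref{arith} with $l=(q-i)/2$ gives
\[
\kappa(\FO_{q,k})\le\exp_{(q-i)/2+2}(N_0)=\exp_{(q+i)/2+7}(t),
\]
and $(q+i)/2=\lceil(q+j)/2\rceil$.
\end{proof}

\section{Succinctness of FO over ML}

We first turn Theorem~\ref{count} into upper bounds on $\ml(\phi)$. Then we
construct formulas that match these bounds.

\subsection{From pieces to modal formulas}

\begin{lemma}\label{translate}
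Let $\phi(x)$ be invariant, and assume that some $\phi^*(x)\in\Delta$ agrees with
$\phi$ at every point of $\U$. If $K\ge\max\{\kappa(\Delta),\qr(\phi),p,4\}$,
then $\ml(\phi)\le\exp_3(K)$.
\end{lemma}
\begin{proof}
A \emph{context} is a tree $C$ with a chosen point. Let $C[T]$ be the tree
obtained by attaching the tree $T$ as a new immediate subtree of that point. Put
$T\approx T'$ if $\phi$ has the same truth value in $T$ and $T'$, and also in
$C[T]$ and $C[T']$ for every context $C$.

We first bound the number $c$ of $\approx$-classes. Let $P_T$ be the piece with
interior $T$ and one further edge, from the first port to the root of $T$. Given
$C$, let $E$ be the disjoint union of $C$ and $\U$. Make it an environment by
choosing first the chosen point of $C$ and second any point of $\U$, and by
sending all variables to the root of $C$. Then $E[P_T]$ is the disjoint union of
$C[T]$ and $\U$, so it is isomorphic to $\U$. By invariance and the choice of
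$\phi^*$,
\[
C[T]\vDash\phi\;\Leftrightarrow\;E[P_T]\vDash\phi\;\Leftrightarrow\;
E[P_T]\vDash\phi^*.
\]
Hence the $\equiv_\Delta$-class of $P_T$ and the truth value of $\phi$ in $T$
determine the $\approx$-class of $T$. Thus $c\le2K$.

Bisimilar trees are $\approx$-equivalent, and replacing an immediate subtree by
an equivalent one preserves the class of a tree. So the class of a tree depends
only on the label $\lambda$ of its root and the set $\Gamma$ of classes of its
immediate subtrees. Indeed, two trees with the same $\lambda$ and $\Gamma$ become
bisimilar when all their immediate subtrees are replaced by fixed
representatives.

For each set $G$ of classes we define $\theta_{i,G}\in\ML$ that holds in $(\M,w)$
if and only if the class of $T_i(\M,w)$ is in $G$. Write $\hat\lambda$ for the
conjunction of literals describing the label $\lambda$. Then $\theta_{0,G}$ is a
disjunction of formulas $\hat\lambda$, and $\theta_{i+1,G}$ is the disjunction of
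the formulas
\[
\hat\lambda\land\bigwedge_{\gamma\in\Gamma}\di\theta_{i,\{\gamma\}}
\land\bigwedge_{\gamma\notin\Gamma}\neg\di\theta_{i,\{\gamma\}}
\]
over all $(\lambda,\Gamma)$ that yield a class in $G$. Let
$\ell_i=1+\max_G\s(\theta_{i,G})$. Then $\ell_0\le2^p(p+1)\le4^{p+c}$ and
\[
\ell_{i+1}\le2^{p+c}\bigl(p+c(\ell_i+1)\bigr)\le4^{p+c}\ell_i,
\]
where the conjunct $\hat\lambda$ is omitted if $p=0$.

Let $d=2^{\qr(\phi)}-1$, and let $G$ consist of the classes of the trees
satisfying $\phi$. By Theorem~\ref{otto}, $\phi$ holds in $(\M,w)$ if and only if
it holds in $T_d(\M,w)$. So $\theta_{d,G}$ is equivalent to $\phi$. Its size is
at most $4^{(p+c)(d+1)}\le2^{6K\cdot2^K}\le\exp_3(K)$.
\end{proof}

\begin{corollary}\label{upper}
Let $\phi(x)$ be invariant and let $t=p+2$.
\begin{enumerate}[(i)]
\item If $\phi$ has at most $q$ quantifiers, then
$\ml(\phi)\le\exp_{\lceil q/2\rceil+10}(t)$.
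\item If $\qr(\phi)\le q$, then $\ml(\phi)\le\exp_{q+7}(t)$.
\item If $\qr(\phi)\le q$ and $\s(\phi)\le n$, then
$\ml(\phi)\le\exp_{\lceil(q+\log^*n)/2\rceil+10}(t)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the three cases $\phi$ belongs to $\FO_{q,1}$, $\FO_{q,\infty}$ and
$\FO_{q,n+1}$, respectively, and $n+1\le\exp_{\log^*n}(t)$. Apply
Lemma~\ref{translate} with $\phi^*=\phi$, taking for $K$ the bound of
Theorem~\ref{count}. In each case $K\ge\max\{q,p,4\}$.
\end{proof}

\subsection{Counting atoms}

If the atoms of a formula link all its variables together, then there are at
least as many atoms as quantifiers. A formula of size $n$ then has at most
$(n+1)/2$ quantifiers, and Corollary~\ref{upper}(i) gives height about $n/4$. In
general we eliminate the variables that are not linked to $x$ by evaluating them
in $\U$. The cost of doing so is controlled by the following count. The
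\emph{rank $r$ type} of a tuple is the set of formulas of rank at most $r$ that
it satisfies.

\begin{lemma}\label{types}
If $t\ge p+2$, then the $l$-tuples of $\U$ have at most $\exp_{r+l+5}(t)$
different rank $r$ types.
\end{lemma}
\begin{proof}
Let $P$ be the piece with interior $\U$ and isolated ports, and let $E$ consist
of two isolated points. Then $(E[P],\bar v)\cong(\U,\bar v)$ for each tuple
$\bar v$ in $\U$. By Lemma~\ref{profile}(ii), the $\FO_{r,\infty}$-profile of
$(P,\bar v)$ determines the rank $r$ type of $\bar v$. By Theorem~\ref{count}(i)
and Lemma~\ref{profile}(i), there are at most $N^{8(l+2)^2}$ such profiles, where
$N=\exp_{r+4}(t)$. Finally $N^{8(l+2)^2}\le\exp_{l+1}(N)$ by induction on $l$: we
have $N^{32}\le2^N$, increasing $l$ by one at most cubes the left side, and
$y^3\le2^y$ for $y\ge10$.
\end{proof}

\begin{theorem}\label{uppersize}
If $\phi(x)$ is invariant and $\s(\phi)\le n$, then
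$\ml(\phi)\le\tower(\lfloor n/4\rfloor+18)$.
\end{theorem}
\begin{proof}
We may assume that every symbol of $\Phi$ occurs in $\phi$, and that
$\phi=Q_1z_1\dots Q_qz_q\,\alpha$, where $\alpha$ is quantifier-free and
$x,z_1,\dots,z_q$ are distinct. Form a graph on these variables by joining two of
them if they occur in a common atom. Let its components be $C_0,\dots,C_m$, with
$x\in C_0$. Let $q_c$ be the number of bound variables in $C_c$, and let
$j=\max\{0,q_1,\dots,q_m\}$.

The graph has at least $q-m$ edges, and $\alpha$ also contains at least $p$ atoms
with unary predicates. Hence $n+1\ge q+(q-m)+p$. Since $q\ge q_0+j+m-1$, we
obtain
\begin{equation}\label{budget}
2(q_0+j)+m+p\le n+3.
\end{equation}
Put $t=m+p+2$.

Call the variables outside $C_0$ \emph{detached}. For $0\le i\le q$, an
\emph{$i$-assignment} gives values in $\U$ to the detached variables among
$z_1,\dots,z_i$. For each $c\ge1$ it yields a tuple of values for the variables
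from $C_c$, say of length $l_c$. The list of the rank $q_c-l_c$ types of these
tuples, $1\le c\le m$, is the \emph{kind} of the $i$-assignment. By
Lemma~\ref{types} and $m\le t$, the number of kinds for a given $i$ is at most
\[
\exp_{j+5}(t)^m\le\exp_{j+6}(t)=:k.
\]

By downward induction on $i$ we define, for each kind $\sigma$ of
$i$-assignments, a formula $\phi_{i,\sigma}$ without detached variables. In $\U$
it will be equivalent to $Q_{i+1}z_{i+1}\dots Q_qz_q\,\alpha$ whenever the free
detached variables are interpreted by an $i$-assignment of kind $\sigma$.
\begin{itemize}
\item For $i=q$, replace each atom of $\alpha$ that contains a detached variable
by its truth value. All variables of such an atom lie in one component, so
$\sigma$ determines this value.
\item If $z_{i+1}\in C_0$, let
$\phi_{i,\sigma}=Q_{i+1}z_{i+1}\,\phi_{i+1,\sigma}$.
\item Suppose that $z_{i+1}$ is detached. The rank $r+1$ type of a tuple
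determines the set of rank $r$ types of its extensions by one point. So $\sigma$
determines the set of kinds $\sigma'$ of the extensions to $z_{i+1}$ of an
$i$-assignment of kind $\sigma$. Let $\phi_{i,\sigma}$ be the disjunction of
these $\phi_{i+1,\sigma'}$ if $Q_{i+1}=\exists$, and their conjunction otherwise.
\end{itemize}
For $i=0$ we get a formula $\phi^*(x)$ that agrees with $\phi$ on $\U$. If no
variable of $C_0$ is among $z_{i+1},\dots,z_q$, then $\phi_{i,\sigma}$ is
quantifier-free. Otherwise let $z_{i'}$ be the first one. Then $\phi_{i,\sigma}$
is a Boolean combination of formulas $Q_{i'}z_{i'}\,\phi_{i',\sigma'}$, and there
are at most $k$ of these. It follows that $\phi^*\in\FO_{q_0,k}$.

Let $h=\lceil(q_0+j)/2\rceil+10$. By Theorem~\ref{count}(ii),
$\kappa(\FO_{q_0,k})\le\exp_h(t)$. Moreover
$\qr(\phi)=q\le(q_0+j)t\le2^ht\le\exp_h(t)$. Lemma~\ref{translate} now gives
$\ml(\phi)\le\exp_{h+3}(t)$. As $t\le\tower(\lfloor(m+p)/4\rfloor+3)$, this is at
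most a tower of height
\[
\Bigl\lceil\frac{q_0+j}{2}\Bigr\rceil+\Bigl\lfloor\frac{m+p}{4}\Bigr\rfloor+16
\;\le\;\frac{n+5}{4}+16,
\]
by \eqref{budget}. The height is an integer, so it is at most
$\lfloor n/4\rfloor+18$.
\end{proof}

\subsection{Antichains in the cumulative hierarchy}

Let $V_0=\emptyset$ and let $V_{j+1}$ be the power set of $V_j$, so that
$|V_{j+1}|=\tower(j)$. Let $\HH$ be the model with domain $\bigcup_jV_j$ in which
$aRb$ means $b\in a$ and all labels are empty.

We begin with a formula of low rank that tests equality on $V_{j+1}$. Put
$\chi_{0,\emptyset}=\top$, and for $a\in V_{j+2}$ let $\chi_{j+1,a}$ be the
conjunction of the formulas $\di\chi_{j,b}$ for $b\in a$ and $\neg\di\chi_{j,b}$
for $b\in V_{j+1}\setminus a$. By induction, $a$ is the only element of $V_{j+1}$
that satisfies $\chi_{j,a}$ in $\HH$. For $j\ge2$ and $h\ge0$ define
\begin{align*}
\psi_{j,0}(x,y)&:=\bigwedge_{b\in V_j}
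  \bigl(\ST_x(\di\chi_{j-1,b})\leftrightarrow\ST_y(\di\chi_{j-1,b})\bigr),\\
\psi_{j,h+1}(x,y)&:=\forall z\bigl(R(x,z)\to
  \exists x(R(y,x)\land\psi_{j,h}(z,x))\bigr),\\
\phi_{j,h}(x)&:=\forall y\bigl(R(x,y)\to
  \forall z(R(x,z)\to\psi_{j,h}(y,z))\bigr).
\end{align*}
Here $\psi_{j,h}(z,x)$ and $\psi_{j,h}(y,z)$ are obtained by permuting $x,y,z$
throughout the formula. Thus only three variables and no proposition symbols are
used.

\begin{lemma}\label{sizes}
The formula $\phi_{j,h}$ is invariant, has rank $j+2h+2$, and has size at most
$4\,\tower(j+1)+4h+3$. The formula $\phi_{2,h}$ has size $4h+43$ and contains
$2h+18$ quantifiers.
\end{lemma}
\begin{proof}
Let $Z$ be a bisimulation. If $uZu'$ and $vZv'$, then $(u,v)$ and $(u',v')$ agree
on $\psi_{j,h}$. For $h=0$ this is the invariance of modal formulas, and the
induction step follows from the back and forth conditions. The same conditions
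then show that $\phi_{j,h}$ is invariant.

The number $c_j=\s(\ST_x(\chi_{j,a}))+1$ satisfies $c_0=1$ and
$c_{j+1}=\tower(j)(c_j+2)$. So $c_1=3$, $c_2=10$, and $c_j\le\tower(j+1)$ by
induction. The formula $\psi_{j,0}$ has rank $j$ and size $4c_j-1$, and
$\psi_{2,0}$ has $16$ quantifiers. Each of the $h+1$ remaining steps adds two
nested quantifiers and two binary connectives.
\end{proof}

Let $X_{j,0}=V_{j+1}$, and let $X_{j,h+1}$ consist of the subsets of $X_{j,h}$
with exactly $|X_{j,h}|/2$ elements. All these sets have even cardinality, since
central binomial coefficients are even.

\begin{lemma}\label{antichain}
Let $j\ge2$ and $h\ge0$. Then $|X_{j,h}|\ge2\,\tower(j+h-2)$, and for
$a,b\in X_{j,h}$ we have $\HH\vDash\psi_{j,h}[a/x,b/y]$ if and only if $a=b$.
\end{lemma}
\begin{proof}
Both claims are clear for $h=0$, and we use induction on $h$. For the first, use
$\binom{2y}{y}\ge2\cdot2^y$ for $y\ge3$. The only step that this does not cover
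is from $|X_{2,0}|=4$ to $|X_{2,1}|=6\ge2\,\tower(1)$. For the second, the
induction hypothesis shows that $\psi_{j,h+1}$ expresses $a\subseteq b$ for
subsets $a,b$ of $X_{j,h}$. For finite sets of equal cardinality this means
$a=b$.
\end{proof}

The last step is a direct form of the coloring argument of \cite{hv16,hv19}. As
usual, sentences of $\Lmu$ are in negation normal form and bind each fixed point
variable once.

\begin{theorem}\label{lower}
Let $j\ge2$ and $j+h\ge3$. If a formula $\theta$ of $\ML$, or a sentence $\theta$
of $\Lmu$, is equivalent to $\phi_{j,h}$, then at least $\tower(j+h-3)$ distinct
subformulas of $\theta$ begin with a modal operator.
\end{theorem}
\begin{proof}
Suppose there are fewer, and first let $\theta\in\ML$. Color each $a\in X_{j,h}$
by the set of those subformulas $\di\eta$ and $\bo\eta$ of $\theta$ for which
$(\HH,a)\vDash\eta$. There are fewer than $\tower(j+h-2)$ colors, so by
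Lemma~\ref{antichain} two distinct elements $a,b$ have the same color. The points
$\{a\}$ and $\{a,b\}$ of $\HH$ then agree on all literals and on all subformulas
$\di\eta$ and $\bo\eta$. Hence they agree on $\theta$. But by
Lemma~\ref{antichain}, $\phi_{j,h}$ is true at $\{a\}$ and false at $\{a,b\}$.

For $\theta\in\Lmu$, define the colors by whether the verifier wins the
evaluation game of $\theta$ from the position $(\eta,a)$. The games starting at
$\{a\}$ and $\{a,b\}$ have the same moves until a modal operator is reached, and
from there the same player has a winning strategy in both. The winner of a play
does not depend on a finite prefix, so again the two points agree on $\theta$.
\end{proof}

\subsection{The height of the gap}

Putting the upper and lower bounds together gives our main result.

\begin{theorem}\label{main}
Consider the maximum of $\ml(\phi)$ over the invariant formulas $\phi(x)\in\FO$
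that satisfy a given restriction.
\begin{enumerate}[(i)]
\item For size at most $n$, where $n\ge48$, the maximum lies between
$\tower(\lfloor n/4\rfloor-12)$ and $\tower(\lfloor n/4\rfloor+18)$.
\item For at most $q$ quantifiers, it is $\tower(q/2\pm\ordo(1))$.
\item For quantifier rank at most $q$, it is $\tower(q\pm\ordo(1))$.
\item For quantifier rank at most $q$ and size at most $n$, where $n\ge3q$, it is
\[
\tower\Bigl(\min\Bigl\{q,\frac{q+\log^*n}{2}\Bigr\}\pm\ordo(1)\Bigr).
\]
\end{enumerate}
In (ii)--(iv), $q$ is sufficiently large, and the notation means that the maximum
lies between two towers of the stated form, with constants depending only on
$|\Phi|$. All lower bounds hold for formulas with three variables and no
proposition symbols. They remain true for translations into $\Lmu$, even if only
distinct subformulas are counted.
\end{theorem}
\begin{proof}
The upper bounds are Theorem~\ref{uppersize} and Corollary~\ref{upper}, since
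$\exp_h(t)\le\tower(h+\log^*t)$. For the lower bounds we apply Lemma~\ref{sizes}
and Theorem~\ref{lower}. In (i) take $j=2$ and $h=\lfloor n/4\rfloor-11$. In (ii)
take $j=2$ and $h=\lfloor q/2\rfloor-9$. In (iii) take $j=q-2$ and $h=0$.

In (iv) take $j=\min\{q-2,\log^*n-3\}$ and $h=\lfloor(q-2-j)/2\rfloor$. For large
$q$ we have $j\ge3$, and hence $12\,\tower(j+1)\le\tower(j+2)<n$. So $\phi_{j,h}$
has rank at most $q$ and size at most $n/3+2q\le n$. The height obtained is
\[
j+h-3\ge\frac{q+j-9}{2}\ge\min\Bigl\{q,\frac{q+\log^*n}{2}\Bigr\}-6.\qedhere
\]
\end{proof}

\begin{remark}
The size measure of \cite{hv19} also counts atoms. With that measure the height
in (i) is $n/6\pm\ordo(1)$. Indeed, each level of $\phi_{2,h}$ then costs $6$. In
the proof of Theorem~\ref{uppersize} we get $n+1\ge q+2(q-m+p)$, so
\eqref{budget} can be replaced by $3(q_0+j)+m+p\le n+4$, and we finish with
$t\le\tower(\lfloor(m+p)/6\rfloor+3)$.
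\end{remark}

We next consider two-dimensional modal logic $\ML^2$ with $\Phi=\emptyset$. Its
formulas are evaluated at pairs of points. The operators $\di_i,\bo_i$, for
$i=1,2$, move the $i$th point along $R$. A formula holds in $(\M,w)$ if it holds
at $(w,w)$.

\begin{corollary}
In the worst case, the shortest $\ML$-equivalent of an $\ML^2$-formula of size at
most $n$ has size $\tower(n/2\pm\ordo(1))$.
\end{corollary}
\begin{proof}
The standard translation of such a formula is invariant and has at most $n$
quantifiers, so Corollary~\ref{upper}(i) gives the upper bound. For the lower
bound, $\psi_{2,0}$ is expressed by a fixed formula $\varepsilon\in\ML^2$. Then
$\bo_1\bo_2(\bo_1\di_2)^h\varepsilon$ has size $2h+\ordo(1)$ and is equivalent to
$\phi_{2,h}$, so Theorem~\ref{lower} applies.
\end{proof}

Finally, the number of variables in Theorem~\ref{main} cannot be reduced. We show
this by adapting to forests the case distinction that Etessami, Vardi and Wilke
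\cite{evw} used on words. We do not claim that the resulting bound is tight.

\begin{proposition}
If an invariant formula $\phi(x)$ of size $n$ uses only the variables $x$ and
$y$, then $\ml(\phi)\le2^{\ordo(n^2)}$.
\end{proposition}
\begin{proof}
Write $\forall$ as $\neg\exists\neg$. Call a subformula of $\phi$ a \emph{unit}
if it begins with a quantifier or is an atom with at most one variable. There are
at most $n+1$ units, and each defines a set of points of $\U$. The \emph{state}
of a point is the set of units true of it.

Let $\sigma$ be a set of units or the symbol $*$. For each unit $\psi$, of rank
$r$ say, we construct $\psi^\sigma\in\ML$ that agrees with $\psi$ at a point $v$
of $\U$ in the following two situations: $v$ is a root and $\sigma=*$; or $v$ has
a parent whose state agrees with $\sigma$ on the units of rank less than $r$.

For $r=0$ a proposition symbol or a constant will do. For $r>0$ we may assume by
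symmetry that $\psi=\exists y\beta$. Let $\psi^\sigma$ be the disjunction, over
all sets $\rho$ of units of rank less than $r$, of the formulas
\[
\bigwedge_{\eta\in\rho}\eta^\sigma\land
\bigwedge_{\eta\notin\rho,\ \qr(\eta)<r}\neg\eta^\sigma\land\omega_\rho .
\]
The first two conjunctions say that $\rho$ is the state of $v$ below rank $r$.
Given this, $\rho$ and $\sigma$ determine whether there is a witness for $y$ that
is equal to $v$, is the parent of $v$, or is distinct from and nonadjacent to
$v$. In the last case we use the fact that every state occurring in $\U$ occurs
outside the component of $v$. If there is such a witness, let $\omega_\rho=\top$.
Otherwise let $\omega_\rho=\di\beta'$. Here $\beta'$ is obtained from the Boolean
combination $\beta$ by evaluating the atoms in two variables as for a child $y$
of $x$, evaluating the units without free $y$ according to $\rho$, and replacing
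each remaining unit $\eta(y)$ by $\eta^\rho$. Correctness follows by induction on
$r$.

Each rank multiplies the size by at most $2^{\ordo(n)}$. The formula $\phi$ is a
Boolean combination of units $\psi$, and replacing them by $\psi^*$ gives an
$\ML$-formula of size $2^{\ordo(n^2)}$. It agrees with $\phi$ at the roots of
$\U$, and so on all trees. Applying this to $T_d(\M,w)$ for large $d$ and using
Theorem~\ref{otto}, we see that it is equivalent to $\phi$.
\end{proof}

\end{document}
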